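\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Stickiness in sharply divided phase space: from two to any number of degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the tail of the cumulative distribution $Q(\tau)$ of recurrence times in Hamiltonian systems that are integrable outside a recurrence region tangent to the border of the regular motion. The law $Q\propto\tau^{-2}$, typical of two degrees of freedom, does not persist in higher dimensions. We prove that $Q\sim C\tau^{-2}\ln\tau$ for $N=3$ degrees of freedom and $Q\sim C\tau^{-(N+1)/(N-1)}$ for $N\ge4$. The prefactors are identified, and no curvature or Diophantine condition is imposed on the border. The results apply to piecewise-linear symplectic maps and to higher-dimensional mushroom billiards. We also treat the planar mushroom for every width of the foot. In the absence of marginally unstable periodic orbits, its upper and lower decay exponents are $3$ and $2+1/(\nu-1)$, where $\nu$ is the irrationality exponent of the rotation number of the border.
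\end{abstract}
\maketitle

\section{\label{sec.I} Introduction}

A chaotic trajectory that comes close to a region of regular motion can stay there for a very long time. This stickiness is measured by the probability $Q(\tau)$ that the time between two visits to a chosen region is at least $\tau$, the cumulative recurrence time distribution (RTD). One often finds
\begin{equation}
Q(\tau)\propto\tau^{-\gamma}.
\end{equation}
For hierarchical borders, predictions for $\gamma$ rest on models and renormalization arguments~\cite{meiss,chirikov}. Systems with sharply divided phase space, such as Bunimovich's mushroom billiards~\cite{bunimovich}, allow more definite statements.

Altmann, Motter, and Kantz~\cite{amk} argued that $\gamma=2$ in two-dimensional sharply divided phase spaces, since each family of marginally unstable periodic orbits (MUPOs) contributes with this exponent. Their class includes borders to which the escape region is tangent, and they expected similar results in higher dimensions. Dettmann and Georgiou~\cite{dg} calculated the contribution of the MUPOs in planar mushrooms and found exceptional mushrooms that have none. For these, Dettmann~\cite{dettmann} proved that the survival probability is of order $t^{-2}$ if the rotation number of the border has bounded partial quotients. He left the unbounded case open and conjectured that the decay can be almost as slow as with MUPOs.

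In higher dimensions, the closest results concern free flights in periodic Lorentz gases. Bourgain, Golse, and Wennberg~\cite{bgw} bounded the distribution of flights, and Marklof and Str\"ombergsson~\cite{ms1,ms2} found its limit for small scatterers. The limit theorem was extended to integrable flows in Ref.~\cite{dms}. Dettmann~\cite{horizons} expressed the tail as a sum over corridors. He also predicted a critical dimension with a logarithmic correction when a corridor closes by tangency, and N\'andori, Sz\'asz, and Varj\'u~\cite{nsv} proved this up to constant factors. In these problems one can average over the direction of motion at a fixed size of the obstacle. At the border of a regular region this is impossible, because the size of the obstacle is itself a function of the frequency.

In this paper we obtain the exact asymptotics of the RTD for such borders. For $N$ degrees of freedom and a nondegenerate tangency,
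\begin{equation}\label{eq.summary}
Q(\tau)\sim C\,\frac{\ln\tau}{\tau^{2}}\quad(N=3),\qquad
Q(\tau)\sim C\,\tau^{-(N+1)/(N-1)}\quad(N\ge4).
\end{equation}
Here $C$ is a universal constant times a geometric factor. Each resonance still contributes with $\gamma=2$, but the sum over resonances diverges when $N\ge3$. For $N=2$ we determine the order of $Q$ for every planar mushroom, including the cases left open in Ref.~\cite{dettmann}.

Section~\ref{sec.II} presents the systems and proves Eq.~(\ref{eq.summary}). Planar mushrooms are treated in Sec.~\ref{sec.III}, and Sec.~\ref{sec.IV} contains the conclusions. Auxiliary estimates are proved in the Appendix.

\section{\label{sec.II} Sharply divided phase space in higher dimensions}

Let $n=N-1$. In angle and frequency variables, the Poincar\'e map of an integrable system is
\begin{equation}
F(x,\omega)=(x+\omega,\omega),\qquad x\in\R^n/\Z^n,\quad\omega\in\R^n,
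\end{equation}
with invariant measure $d\mu=\rho(\omega)\,dx\,d\omega$. Some components of $\omega$ may be taken modulo one. We consider maps $F\circ\Theta$, where $\Theta$ preserves $\mu$, maps a set $H$ onto itself, and is the identity outside $H$. Tori that miss $H$ form the regular region. On the remaining tori, $H$ cuts out holes $H_\omega=\{x:(x,\omega)\in H\}$.

We take $H$ as the recurrence region and distribute the initial conditions in $H$ according to $\mu$. Since $\Theta$ preserves this distribution, the RTD does not depend on $\Theta$:
\begin{equation}\label{eq.Q}
Q(\tau)=\mu\{X\in H:\ F^jX\notin H\ \text{for}\ 1\le j<\tau\}/\mu(H).
\end{equation}
If the chaotic component is ergodic, this is also the RTD of almost every single trajectory in it. We do not use ergodicity.

We assume that $\rho$ is continuous with compact support, and that the following conditions hold near that support.
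\begin{itemize}
\item[(H1)] $H_\omega\ne\emptyset$ exactly when $s(\omega)>0$, where $s$ is $C^2$ and $\nabla s\ne0$ on the border $\Sigma=\{s=0\}$.
\item[(H2)] For $s>0$, $H_\omega$ contains a ball of radius $c\sqrt{s}$, with $c>0$ fixed.
\item[(H3)] There is a continuous positive definite matrix $A(\omega)$ near $\Sigma$ with the following property. For each $\eta>0$ and all small enough $s>0$, $H_\omega$ lies between translates of $(1-\eta)E_\omega$ and $(1+\eta)E_\omega$, where $E_\omega=\{x:x\cdot A(\omega)x<s(\omega)\}$.
\end{itemize}
These conditions say that each torus of the border touches $H$ at one point, with a nondegenerate quadratic tangency. The geometry will enter through $\mu(H)$ and the surface integral
\begin{equation}\label{eq.G}
G=\int_\Sigma\frac{\rho\,(\det A)^{1/n}}{|\nabla s|}\,d\Sigma ,
\end{equation}
which we assume to be positive.

Throughout, $f\sim g$ means $f/g\to1$, $f\lesssim g$ means $f=O(g)$, and $f\asymp g$ means $f\lesssim g\lesssim f$. We write $f_+=\max(f,0)$, $\|\cdot\|$ for the distance to $\Z$, and $x=(x_1,x')$, $\omega=(\omega_1,\omega')$.

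\subsection{\label{ssec.maps} Piecewise-linear maps}

Take $\omega'$ modulo one, $\rho=1$ on the relevant frequencies, and
\begin{equation}
H=\{\Phi(x)<\omega_1<\Phi(x)+1\},\qquad \Phi(x)=\frac1{2n}\sum_{i=1}^n\sin^2\pi x_i .
\end{equation}
On $H$, let $\Theta(x,\omega)=(x,\omega+x)$, with $\omega+x$ reduced modulo $\Z^n$ so that the image lies in $H$. Then $F\circ\Theta$ is a piecewise-linear symplectic map.

Its phase space is sharply divided. Outside the slab $0<\omega_1<3/2$ the motion is integrable. Inside the slab, almost every orbit reaches $H$ by Kronecker's theorem, and then visits $H$ with positive frequency by Birkhoff's theorem. In each plane $(x_i,\omega_i)$, the Jacobian is $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ in $H$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ outside. The second matrix dominates the identity entrywise, so the product grows exponentially with the number of visits (the positivity argument of Ref.~\cite{wojtkowski}). Hence all $2n$ Lyapunov exponents are nonzero almost everywhere in the slab.

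Conditions (H1)--(H3) hold. Near the two borders, $s$ is the distance to the border and $A$ is $\pi^2/(2n)$ times the identity. Thus
\begin{equation}\label{eq.Gmap}
\mu(H)=1,\qquad G=\pi^2/n .
\end{equation}

\subsection{\label{ssec.mush} Mushroom billiards}

Consider a billiard in $\R^N$ whose hat is the half cylinder
\[
X^2+Y^2\le1,\qquad Y\ge0,\qquad Z\in[-1,1]^{N-2}.
\]
A foot of arbitrary shape is attached along the round opening $\{Y=0,\ X^2+|Z|^2<r^2\}$, with $0<r<1$. For $N=2$ this is the usual mushroom. The recurrence time is the number of collisions with the curved wall between leaving the foot and entering it again.

Unfold the flat walls. A flight then projects onto a chord $X\cos\vartheta+Y\sin\vartheta=l$ of the unit disk. Let $\beta\in\R^{n-1}$ be the $Z$ velocity divided by the speed in the $(X,Y)$ plane, and let $Z_0$ be the value of $Z$ at the midpoint of the chord. Both $l$ and $\beta$ are conserved. In the angles $x_1=\vartheta/\pi$ and $x'=Z_0/2$, the passage to the next chord is the map $F$ with
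\begin{equation}
\omega_1=\frac2\pi\arccos l,\qquad \omega'=\sqrt{1-l^2}\,\beta .
\end{equation}
At unit speed, the momenta conjugate to $\vartheta$ and $Z$ are $(l,\beta)/\sqrt{1+|\beta|^2}$. Hence
\begin{equation}\label{eq.liouville}
d\mu\propto(1+|\beta|^2)^{-(n+2)/2}\,d\beta\,dl\,dx .
\end{equation}
The line of the chord meets $Y=0$ at $X=l/\cos\vartheta$ and $Z=Z_0-\beta l\tan\vartheta$. The hole is therefore the following set, taken modulo $\Z^n$:
\begin{equation}\label{eq.hole}
l^2\tan^2\pi x_1+|2x'-\beta l\tan\pi x_1|^2<s,\qquad s=r^2-l^2 .
\end{equation}
For bounded $\beta$, conditions (H1)--(H3) hold, with $\det A=(2^{n-1}\pi r)^2$ on $\Sigma=\{l=\pm r\}$. The support of $\rho$ is not compact, but the Appendix shows that this does not affect the result.

Normalize the $\beta$ integral in Eq.~(\ref{eq.liouville}) to one. Then $G=(\det A)^{1/n}/r$. The substitution $l=X\cos\vartheta$ gives $\mu(H)=|B^n|r^n/(2^{n-2}\pi)$, where $|B^n|$ is the volume of the unit ball $B^n$. Thus
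\begin{equation}\label{eq.Gmush}
\frac{G}{\mu(H)}=\frac{2^{n-2}\pi\,(2^{n-1}\pi r)^{2/n}}{|B^n|\,r^{n+1}} .
\end{equation}

\subsection{\label{ssec.theory} Scaling laws: Theory}

Let $V_n(\ell)$ be the probability that a uniformly random translate of a Haar-random unimodular lattice in $\R^{n+1}$ misses the cylinder $B^n\times[0,\ell)$. This is the limiting free path law of Ref.~\cite{ms1}. Define
\begin{equation}
c_2=\frac{\pi}{48\,\zeta(3)},\qquad c_n=\int_0^\infty V_n(\sigma^{n/2})\,d\sigma\quad(n\ge3).
\end{equation}

\begin{theorem}\label{th.1}
The constants $c_n$ are positive and finite. Under (H1)--(H3), and also for the billiards of Sec.~\ref{ssec.mush},
\begin{equation}\label{eq.main}
Q(\tau)\sim\frac{2c_n}{n}\,\frac{G}{\mu(H)}\times
\begin{cases}\tau^{-2}\ln\tau,& n=2,\\ \tau^{-1-2/n},& n\ge3.\end{cases}
\end{equation}
\end{theorem}

For example, the three-dimensional mushroom obeys
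\begin{equation}
Q(\tau)\sim\frac{\pi^2}{24\,\zeta(3)\,r^2}\,\frac{\ln\tau}{\tau^2}\qquad\text{for every } 0<r<1 .
\end{equation}
For the map of Sec.~\ref{ssec.maps} with $n=2$, the prefactor is $\pi^3/[96\,\zeta(3)]$.

The proof occupies the rest of Sec.~\ref{sec.II}. Let $S_\omega(\tau)$ be the measure of the angles $x$ with $x+j\omega\notin H_\omega$ for $0\le j<\tau$, and put $S(\tau)=\int_{s>0}\rho\,S_\omega(\tau)\,d\omega$. As shown in the Appendix, Eq.~(\ref{eq.main}) follows from
\begin{equation}\label{eq.S}
S(\tau)\sim c_nG\,\Omega_n(\tau),\qquad \Omega_2=\frac{\ln\tau}{\tau},\qquad \Omega_n=\tau^{-2/n}\quad(n\ge3).
\end{equation}
The origin of the exponent is simple. The hole has volume of order $s^{n/2}$, so most orbits in the layer $s\ll\tau^{-2/n}$ survive up to time $\tau$. For $n>2$ this layer outweighs any single resonance, whose contribution is of order $1/\tau$.

We use the transference theorem~\cite{banaszczyk}: for a lattice in $\R^d$, the covering radius times the length of the shortest nonzero dual vector is at most $d/2$. It is applied to
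\begin{equation}
\Lambda_\omega=\{(p+j\omega,j):p\in\Z^n,\ j\in\Z\}.
\end{equation}
The dual vectors are $(k,-z_v)$, where $v=(k,m)\in\Z^n\times\Z$ and $z_v=k\cdot\omega-m$.

\begin{lemma}\label{lem.1}
Let $\tau>n+1$. If $H_\omega$ contains a ball of radius $r_0$ and $S_\omega(\tau)>0$, there is a primitive $v$ with $0<|k|\le(n+1)/r_0$ and $|z_v|\le(n+1)/\tau$.
\end{lemma}

\pf A translate of $\Lambda_\omega$ misses $r_0B^n\times(0,\tau)$. After dividing the angles by $r_0$ and the time by $\tau$, the covering radius is at least $1/2$. The shortest dual vector $(r_0k,-\tau z_v)$ is primitive and has length at most $n+1$. Since $\tau>n+1$, we have $k\ne0$. \epf

By (H2) and Lemma~\ref{lem.1}, frequencies at a fixed distance from $\Sigma$ involve finitely many $v$ and contribute $O(1/\tau)=o(\Omega_n)$. Near $\Sigma$ we use a fine partition of unity. After permuting and reflecting coordinates, each patch has the form
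\begin{equation}\label{eq.patch}
\omega=(g(t)+u,\,t),\qquad t\in\R^{n-1},\quad u>0,\quad g\in C^2 .
\end{equation}
It suffices to treat a local model. In it, the hole is exactly $\sqrt u\,E$, where $E=\{x\cdot Ax<1\}$ and $A$ is constant. The measure is $d\lambda=b(t)\,dt\,du$ on $0<u<1$, where $b\ge0$ is $C^1$ and supported in a cube $B$. We shall prove
\begin{equation}\label{eq.local}
I(\tau)\equiv\int S_\omega(\tau)\,d\lambda\sim c_n(\det A)^{1/n}\,\Omega_n(\tau)\int b\,dt .
\end{equation}
To see that this suffices, note that $S_\omega$ is unchanged when the hole is translated and decreases when it is enlarged. On a small patch, (H3) places the true hole between two model holes, with matrices $(1\pm\eta)A/|\partial_1s|$ evaluated at the center of the patch. For small $u$, the weight lies between two functions $b$ that are as close as we wish. Since $dt/|\partial_1s|=d\Sigma/|\nabla s|$, summing Eq.~(\ref{eq.local}) over patches and letting $\eta\to0$ gives Eq.~(\ref{eq.S}).

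We next count resonances in a thin layer. A {\em shell} is a set $K/2<|k|\le K$ with $K=1,2,4,\dots$. The gradient of $k\cdot\omega$ along the border is
\[
y_k(t)=k_1\nabla g(t)+k' .
\]
It is small where the resonance is nearly tangent to the border. Fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $R\ge1$, put $b_k=b\,\psi(|y_k|/R)$.

\begin{lemma}\label{lem.2}
(a) For each $k$ in a shell, let $\chi_k\ge0$ be a bounded, piecewise continuous function of period $\Pi$ and mean $\bar\chi_k\le\delta$. Then, for every $u$,
\begin{equation}\label{eq.parts}
\sum_k\Big|\int b_k\,\chi_k(k\cdot\omega)\,dt-\bar\chi_k\int b_k\,dt\Big|\lesssim\Pi\,\delta K^n/R .
\end{equation}
(b) For all $\varepsilon,\delta>0$, the sum over a shell satisfies
\begin{equation}\label{eq.count}
\sum_k\lambda\{u<\varepsilon,\ \|k\cdot\omega\|\le\delta\}\lesssim\delta\,(\varepsilon K^n+1).
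\end{equation}
\end{lemma}

\pf (a) The function $\chi_k-\bar\chi_k$ has an antiderivative bounded by $\Pi\delta$. After integration by parts, the $k$th term is at most
\[
\Pi\delta\int\Big|\,{\rm div}\frac{b_k\,y_k}{|y_k|^2}\Big|\,dt\lesssim\Pi\delta\int_{B\cap\{|y_k|\ge R\}}\frac{K}{|y_k|^2}\,dt .
\]
Here we used that $y_k$ and its derivatives are $O(K)$, and that $|y_k|\le2R$ where $\psi'\ne0$. At fixed $t$ and $k_1$, the $y_k$ lie in a translate of $\Z^{n-1}$. Summing first over the largest component of $y_k$ gives $\sum_{k:|y_k|\ge R}|y_k|^{-2}\lesssim K^{n-1}/R$.

(b) For bounded $K$, each term is $O(\delta)$. Otherwise take $R=1$. By (a), the weights $b_k$ contribute $O(\varepsilon\delta K^n)$. The weights $b-b_k$ require $|y_k(t)|\le2$. For each $t$ this leaves $O(K)$ vectors, all with $|k_1|\gtrsim K$. Each of them allows a set of $u$ of length $O(\delta(\varepsilon+1/K))$. \epf

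\subsection{\label{ssec.high} Four or more degrees of freedom}

Let $n\ge3$ and write $u=\sigma\tau^{-2/n}$. By Lemma~\ref{lem.1}, survival requires $\|k\cdot\omega\|\lesssim1/\tau$ for some $k$ in a shell with $u\lesssim K^{-2}$. By Eq.~(\ref{eq.count}), the region $\sigma>\sigma_0$ therefore contributes to $I(\tau)$ at most a constant times
\begin{equation}\label{eq.tail}
\frac1\tau\sum_{K\lesssim\,\sigma_0^{-1/2}\tau^{1/n}}K^{n-2}\lesssim\sigma_0^{1-n/2}\,\tau^{-2/n}.
\end{equation}

For bounded $\sigma$ we work in the space $\mathcal X$ of unimodular lattices in $\R^{n+1}$, with its Haar probability measure. Let
\[
D_\tau={\rm diag}(\tau^{1/n},\dots,\tau^{1/n},\tau^{-1}),\qquad U(\omega)=\begin{pmatrix}1_n&\omega\\0&1\end{pmatrix},
\]
so that $\Lambda_\omega=U(\omega)\Z^{n+1}$. Let $V(\Lambda,\sigma)$ be the probability that a uniformly random translate of $\Lambda$ misses $\sqrt\sigma E\times[0,1)$. This function is bounded, continuous in $\Lambda$, and monotone in $\sigma$. Since $[0,1)^{n+1}$ is a fundamental domain of $\Lambda_\omega$,
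\begin{equation}\label{eq.SV}
S_\omega(\tau)=V(D_\tau\Lambda_\omega,\sigma).
\end{equation}

Fix $0\le\sigma_1<\sigma_2$, and let $\lambda_\tau$ be the normalized restriction of $\lambda$ to $\sigma_1<\sigma<\sigma_2$. We claim that the law of $D_\tau\Lambda_\omega$ under $\lambda_\tau$ tends to the Haar measure, although the layer shrinks onto the border.

We use the following result~\cite[Theorem 1.1]{km}. If $f\in C_c^\infty(\mathcal X)$ and $\phi\in C_c^\infty(\R^n)$ is a probability density, then
\begin{equation}\label{eq.km}
\int\phi(\xi)f(D_{\tau_0}U(\xi)\Lambda)\,d\xi\to\int_{\mathcal X}f\qquad(\tau_0\to\infty),
\end{equation}
uniformly for $\Lambda$ in compact sets. As in Ref.~\cite{km}, we split the expansion into two stages. Put $\tau_1=\tau/\tau_0$, with $\tau_0$ fixed. Then
\[
D_{\tau_0}U(\xi)D_{\tau_1}\Lambda_\omega=D_\tau\Lambda_{\omega+\xi\tau_1^{-1-1/n}} .
\]
This shift of $\omega$ changes $\lambda_\tau$ by $O(\tau^{2/n}\tau_1^{-1-1/n})=o(1)$ in total variation. Therefore
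\begin{equation}\label{eq.split}
\int f(D_\tau\Lambda_\omega)\,d\lambda_\tau=\iint\phi(\xi)f(D_{\tau_0}U(\xi)D_{\tau_1}\Lambda_\omega)\,d\xi\,d\lambda_\tau+o(1).
\end{equation}
By Mahler's criterion, the lattices with no nonzero dual vector shorter than $\kappa$ form a compact set. If $D_{\tau_1}\Lambda_\omega$ lies outside it, then $\|k\cdot\omega\|\le\kappa/\tau_1$ for some $0<|k|\le\kappa\tau_1^{1/n}$. Summing Eq.~(\ref{eq.count}) over shells, this event has $\lambda_\tau$ probability
\[
O\big(\kappa^{n+1}+\tau_0\,\tau^{2/n-1}\ln\tau\big),
\]
with a constant independent of $\kappa<1$ and $\tau_0$. Off this event we apply Eq.~(\ref{eq.km}) in Eq.~(\ref{eq.split}). Letting $\tau\to\infty$, then $\tau_0\to\infty$, and then $\kappa\to0$ proves the claim. The limit is a probability measure, so the convergence extends to bounded continuous $f$.

By invariance of the Haar measure, the mean of $V(\cdot,\sigma)$ is $V_n(\sigma^{n/2}/\sqrt{\det A})$. Divide $(0,\sigma_0)$ into short intervals and use monotonicity in $\sigma$. The claim and Eq.~(\ref{eq.SV}) give
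\[
\tau^{2/n}\int_{\sigma<\sigma_0}S_\omega\,d\lambda\to\int b\,dt\int_0^{\sigma_0}V_n\Big(\frac{\sigma^{n/2}}{\sqrt{\det A}}\Big)d\sigma .
\]
By Eq.~(\ref{eq.tail}), $\tau^{2/n}I(\tau)$ is bounded, so $c_n<\infty$. Also $c_n>0$, because $V_n(\ell)\ge1-|B^n|\ell$. Letting $\sigma_0\to\infty$ and using Eq.~(\ref{eq.tail}) again proves Eq.~(\ref{eq.local}) for $n\ge3$.

\subsection{\label{ssec.three} Three degrees of freedom}

For $n=2$, all scales $1/\tau\ll u\ll1$ contribute equally. We compare $S_\omega$ with a sum over resonances, analogous to the corridor sum of Ref.~\cite{horizons}.

The image of $E$ under $x\mapsto k\cdot x$ has length $w_k=2\sqrt{k\cdot A^{-1}k}$. For $1/2<\theta\le1$ and $k\ne0$, put
\begin{equation}
f_v^\theta(\omega)=\big(1-\theta w_k\sqrt u-\theta\tau|z_v|\big)_+ .
\end{equation}
Given $L<\tau$, call a primitive $v$ {\em active} at $\omega$ if $|k|\le L/\sqrt u$ and $|z_v|\le L/\tau$. Let $\mathcal D$ be the set of $\omega$ with two linearly independent active vectors.

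\begin{lemma}\label{lem.3}
For each $\theta\in(1/2,1)$ there is $L$ such that every primitive $v$ with $f_v^\theta\neq0$ is active and, for $\omega\notin\mathcal D$,
\begin{equation}\label{eq.sandwich}
\frac12\sum_{v\ {\rm primitive}}f_v^1\le S_\omega(\tau)\le\frac12\sum_{v\ {\rm primitive}}f_v^\theta .
\end{equation}
\end{lemma}

\pf The first property holds for all large $L$. Each sum then contains at most one pair $\pm v$. Along an orbit, $k\cdot x$ advances by $z_v$ modulo one at each step. The hole can be hit only if the initial value of $k\cdot x$ lies in an arc of length $w_k\sqrt u+\tau|z_v|$. Since $k\cdot x$ is uniformly distributed, the lower bound follows.

For the upper bound, suppose $S_\omega>0$. Divide the angles by $\sqrt u$ and the time by $\tau$. Lemma~\ref{lem.1} gives a primitive dual vector, with label $v$, whose length is at most a constant $C$ independent of $L$. Take $L>C$. Since $\omega\notin\mathcal D$, all dual vectors not parallel to it are longer than $L$. Their projections orthogonal to it are longer than $L-C$, because the parallel component can be reduced below $C$.

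These projections form the dual of the planar lattice orthogonal to the short vector. By transference, that planar lattice has covering radius at most $1/(L-C)$. Hence, for large $L$, if a translate of the full lattice misses $E\times(0,1)$, then all its lattice planes in this family miss the concentric copy of the cylinder scaled by $\theta$. On the planes, the dual vector takes the values $k\cdot x+\Z$. On the smaller cylinder, it covers a fixed interval of length $\theta(w_k\sqrt u+\tau|z_v|)$. Thus $S_\omega\le f_v^\theta$. \epf

The next two lemmas, proved in the Appendix, show that tangent and double resonances are negligible. Fix $0<\eta<1$ and put $u_0=\tau^{-1+\eta}$.

\begin{lemma}\label{lem.4}
Fix $R$ and $C$. Uniformly for $\delta\le C/K$, the sum over primitive $v$ with $k$ in a shell satisfies
\[
\sum_v\lambda\{u\le C/K^2,\ |y_k|\le2R,\ |z_v|\le\delta\}=\delta\,o_K(1),
\]
where $o_K(1)\to0$ as $K\to\infty$.
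\end{lemma}

\begin{lemma}\label{lem.5}
Fix $L$, and let $\mathcal N(\omega)$ be the number of active vectors. Then $\int_{\mathcal D\cap\{u>u_0\}}\mathcal N\,d\lambda\lesssim\tau^{-1-\eta}\ln\tau$.
\end{lemma}

Consider first $u<u_0$. The part $u<1/\tau$ contributes $O(1/\tau)$. In the rest, Lemma~\ref{lem.1} gives a primitive $v$ in a shell with $K\lesssim\sqrt\tau$ and $u\lesssim K^{-2}$. Apply Lemma~\ref{lem.2}(a) to the weights $b_k$ and Lemma~\ref{lem.4} to the weights $b-b_k$, both with $R=1$. This gives
\begin{equation}\label{eq.inner}
\tau\int_{u<u_0}S_\omega\,d\lambda\lesssim1+\sum_{K\lesssim\sqrt\tau}\big[\min(1,u_0K^2)+o_K(1)\big]\lesssim\eta\ln\tau+o(\ln\tau).
\end{equation}

For $u>u_0$, Lemma~\ref{lem.5} allows us to integrate Eq.~(\ref{eq.sandwich}) over all $\omega$, with an error $o(1/\tau)$. It remains to evaluate, for each shell,
\[
J_K=\frac12\sum_{v\ {\rm primitive}}\int_{u>u_0}f_v^\theta\,d\lambda .
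\]
The integrand vanishes unless $u\lesssim K^{-2}$, so only $K\lesssim u_0^{-1/2}$ matters. By Lemma~\ref{lem.4}, replacing $b$ by $b_k$ changes $\tau J_K$ by $o_K(1)$.

To make the condition on $m$ periodic with a bounded period, fix an integer $P$. The primitive vectors lie between the two sets
\[
\mathcal V^-=\{v\ \text{primitive}:\ \gcd(k)\le P\},\qquad \mathcal V^+=\{v:\ \text{no prime}\le P\ \text{divides}\ v\}.
\]
Let $e^\pm(k)$ be the density of the integers $m$ with $(k,m)\in\mathcal V^\pm$. The vectors with $\gcd(k)=d$ have density $1/[\zeta(2)d^2]$. Hence the averages of $e^\pm$ over large dilates of any Jordan region tend to
\[
\bar e^-=\frac1{\zeta(2)}\sum_{d\le P}\frac{\varphi(d)}{d^3},\qquad \bar e^+=\prod_{p\le P\ {\rm prime}}(1-p^{-3}),
\]
where $\varphi$ is Euler's function. Both tend to $1/\zeta(3)$ as $P\to\infty$.

At fixed $k$ and $u$, the sum of $f_v^\theta$ over $m$ with $v\in\mathcal V^\pm$ is a function of $k\cdot\omega$. It has period $P!$ and mean
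\[
e^\pm(k)\,\frac{(1-\theta w_k\sqrt u)_+^2}{\theta\tau}.
\]
By Eq.~(\ref{eq.parts}), integrated over $u\lesssim K^{-2}$, replacing it by its mean changes $\tau J_K$ by $O(P!/R)$. Restoring $b$ in place of $b_k$ then costs $O(R/K)$, since for each $t$ only $O(RK)$ vectors have $|y_k|\le2R$. Extending the $u$ integral to $(0,\infty)$ costs $O(u_0K^2)+o_K(1)$. Finally,
\[
\int_0^\infty(1-\theta w_k\sqrt u)_+^2\,du=\frac1{24\,\theta^2\,k\cdot A^{-1}k},\qquad
\int_{K/2<|k|\le K}\frac{d^2k}{k\cdot A^{-1}k}=2\pi\ln2\,\sqrt{\det A}.
\]
Therefore $\tau J_K$ lies between the two quantities
\begin{equation}
\bar e^\pm\,\frac{\pi\ln2}{24\,\theta^3}\sqrt{\det A}\int b\,dt+O(P!/R)+O(u_0K^2)+o_K(1).
\end{equation}
There are $(1-\eta)\ln\tau/(2\ln2)+O(1)$ shells, and the terms $u_0K^2$ sum to $O(1)$. Letting $\tau\to\infty$, then $R\to\infty$, and then $P\to\infty$, we obtain
\[
\frac{\tau}{\ln\tau}\sum_KJ_K\to\frac{1-\eta}{\theta^3}\,\frac{\pi}{48\,\zeta(3)}\sqrt{\det A}\int b\,dt .
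\]
Combining this with Eqs.~(\ref{eq.sandwich}) and (\ref{eq.inner}), and letting $\theta\to1$ and $\eta\to0$, proves Eq.~(\ref{eq.local}) for $n=2$. This completes the proof of Theorem~\ref{th.1}. As a check, $c_2$ agrees with the coefficient of the tail $V_2(\ell)\sim c_2/\ell$ found in Ref.~\cite{ms2}.

\section{\label{sec.III} Two-dimensional phase space}

For $n=1$ the border consists of isolated tori, and there is no averaging along it. The arithmetic of its rotation number then matters. We consider the planar mushroom.

\subsection{Exact recurrence time distribution}

By symmetry, take $0\le l<r$. Then $\alpha<\omega\le1$, where $\alpha=(2/\pi)\arccos r$. By Eq.~(\ref{eq.hole}), the hole is an arc of length
\begin{equation}
h(\omega)=\frac2\pi\arccos\frac{\cos(\pi\omega/2)}{r}\asymp\sqrt{\omega-\alpha}.
\end{equation}
The function $h$ is concave, since $h'=[1-(1-r^2)/\sin^2(\pi\omega/2)]^{-1/2}$ decreases. A reduced fraction $p/q\in[\alpha,1]$ carries a family of MUPOs exactly when $q\,h(p/q)<1$. This description, and the use of concavity and of the gaps of a rotation~\cite{slater}, follow Refs.~\cite{dg,dettmann}.

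Let $\tau\ge3$, and let $a/b<\omega<a'/b'$ be the neighbors of $\omega$ among the reduced fractions with denominator less than $\tau$. We call $(a/b,a'/b')$ a Farey interval. It satisfies $a'b-ab'=1$ and $b+b'\ge\tau$. Put
\begin{equation}\label{eq.d}
d_+=b\omega-a,\qquad d_-=a'-b'\omega,\qquad\text{so that}\quad b'd_++b\,d_-=1 .
\end{equation}
Any integer pair $(i,j)$ with $1\le j<\tau$ is an integer combination of $(a,b)$ and $(a',b')$ with exactly one positive coefficient. Hence the smallest and largest fractional parts of these $j\omega$ are $d_+$ and $1-d_-$. A point $x$ of the hole $(0,h)$ therefore has recurrence time at least $\tau$ exactly when $h-d_+\le x\le d_-$. Using $\int_0^rh\,dl=2r/\pi$, we find
\begin{equation}\label{eq.exact}
Q(\tau)=\frac{\pi^2}{4r}\int_\alpha^1\sin\frac{\pi\omega}2\;M_\tau(\omega)\,d\omega,\qquad
M_\tau=\big[\min(h,\,d_+,\,d_-,\,d_++d_--h)\big]_+ .
\end{equation}
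By Eq.~(\ref{eq.d}), $M_\tau\le1/\tau$.

\subsection{Arithmetic scenarios}

Let $\Delta(\tau)$ be the distance from $\alpha$ to the nearest larger fraction with denominator less than $\tau$. For irrational $\alpha$, the irrationality exponent $\nu\in[2,\infty]$ is the supremum of the $\nu'$ for which $|\alpha-p/q|<q^{-\nu'}$ has infinitely many solutions.

\begin{theorem}\label{th.2}
(a) For every $0<r<1$,
\begin{equation}\label{eq.C}
\lim_{\tau\to\infty}\tau^2Q(\tau)=\frac{\pi^2}{4r}\sum_{\alpha\le p/q\le1}\frac{[1-q\,h(p/q)]_+^2}{q}\,\sin\frac{\pi p}{2q}<\infty,
\end{equation}
where a term with $p/q=\alpha$ has weight $1/2$. The limit is positive exactly when there is a MUPO.

(b) If there is no MUPO, then $Q(\tau)\asymp\Delta(\tau)/\tau$, and
\begin{equation}\label{eq.exponents}
\liminf_{\tau\to\infty}\frac{-\ln Q(\tau)}{\ln\tau}=2+\frac1{\nu-1},\qquad\limsup_{\tau\to\infty}\frac{-\ln Q(\tau)}{\ln\tau}=3 .
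\end{equation}

(c) Every $\nu\in[2,\infty]$ occurs for some mushroom without MUPOs.
\end{theorem}

The individual terms in Eq.~(\ref{eq.C}) are the discrete-time form of the MUPO contributions of Ref.~\cite{dg}. Part (a) shows that they give the whole limit for every $r$.

\medskip
\pf (a) Assign each Farey interval to its endpoint $p/q$ of smaller denominator. The other denominator is at least $\tau/2$. Hence the intervals assigned to $p/q$ contribute $O(1/q)$ to $\tau^2Q$. They contribute nothing unless $h<d_++d_-\le1/q$ somewhere in them, which forces $|p/q-\alpha|\lesssim q^{-2}$. Distinct fractions with denominators in $[q,2q]$ differ by at least $1/(4q^2)$, so each such range contains $O(1)$ of these fractions. The bounds $O(1/q)$ are thus summable, and we may take the limit term by term.

Fix $p/q\ge\alpha$. On the interval to its right, write $\omega=p/q+\xi/(qb')$ with $0<\xi<1$. Then $b'\sim\tau$, $d_+=\xi/b'$, and $d_-=(1-\xi)/q$. Hence $\tau M_\tau\to\xi$ if $\xi<1-q\,h(p/q)$, and $\tau M_\tau\to0$ if $\xi>1-q\,h(p/q)$. This also holds for $p/q=\alpha$, where $\tau h\to\infty$. Integration gives half of the term in Eq.~(\ref{eq.C}). If $p/q>\alpha$, the interval on the left gives the other half. A fixed $p/q<\alpha$ contributes nothing for large $\tau$.

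(b) Now $\alpha$ is irrational, and $h(p/q)\ge1/q$ for all $p/q\in(\alpha,1]$. In particular,
\begin{equation}\label{eq.onesided}
p/q-\alpha\gtrsim q^{-2}\qquad\text{for } p/q>\alpha .
\end{equation}
On a Farey interval, $d_++d_-$ is linear, with end values $1/b$ and $1/b'$. If the interval lies above $\alpha$, concavity gives $d_++d_-\le h$ and hence $M_\tau=0$. Only the interval containing $\alpha$ contributes, so $Q\lesssim\Delta/\tau$.

For that interval, $b'^{-2}\lesssim\Delta\le1/(bb')$. Thus $b\lesssim b'$ and $b'\asymp\tau$. Take a small constant $c$ and consider $c\Delta/2<\omega-\alpha<c\Delta$. There,
\[
d_-\ge b'\Delta/2\gtrsim\sqrt\Delta,\qquad h\asymp\sqrt{c\Delta}\gtrsim\sqrt c/\tau,\qquad
d_+\ge\frac{c\,b}2\Big(\frac{a'}{b'}-\frac ab\Big)\ge\frac{c}{2\tau}.
\]
For small $c$ we have $d_-\ge h$, so $M_\tau\ge\min(h,d_+)\gtrsim1/\tau$. This proves $Q\asymp\Delta/\tau$.

We always have $\Delta\gtrsim\tau^{-2}$, while $\Delta(q+1)\le q^{-2}$ for every convergent $p/q>\alpha$. This gives the upper limit in Eq.~(\ref{eq.exponents}).

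For the lower limit, note first that $\Delta\lesssim1/(b\tau)\le1/\tau$. If $\nu'>\nu$, then $b^{-\nu'}\lesssim\alpha-a/b\lesssim1/(b\tau)$, so $\Delta\lesssim\tau^{-1-1/(\nu'-1)}$. This settles the case $\nu=2$. Conversely, let $2<\nu'<\nu$. Infinitely many reduced fractions satisfy $|\alpha-a/b|<b^{-\nu'}$, and by Eq.~(\ref{eq.onesided}) all but finitely many lie below $\alpha$. Take $\tau=\lfloor b^{\nu'-1}/2\rfloor$. The right neighbor of $a/b$ is then at distance at least $1/(b\tau)\ge2b^{-\nu'}$. Hence $\Delta\ge1/(2b\tau)\gtrsim\tau^{-1-1/(\nu'-1)}$. Letting $\nu'\to\nu$ completes the proof of (b).

(c) Take $\alpha=[0;1,10,a_3,1,a_5,1,\dots]$, so that $\alpha>10/11$. From $l/r=\cos(\pi h/2)\ge1-\pi^2h^2/8$ we get
\[
h^2\ge\frac4\pi\tan\frac{\pi\alpha}2\,(\omega-\alpha)\ge3(\omega-\alpha).
\]
A MUPO would require $0<p/q-\alpha<1/(3q^2)$. By Legendre's theorem, $p/q$ would be a convergent $p_j/q_j$ with $j$ odd. The bound $|\alpha-p_j/q_j|>1/[(a_{j+1}+2)q_j^2]$ leaves only $p_1/q_1=1$, where $qh=1$. So there is no MUPO. Since $\nu=2+\limsup_j\ln a_{j+1}/\ln q_j$, the free entries $a_3,a_5,\dots$ can produce any $\nu$. \epf

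Theorem~\ref{th.2} also gives the exponents of $S(\tau)=\mu(H)\sum_{j>\tau}Q(j)$ in the absence of MUPOs. Summing the upper bounds on $Q$, and using $S(\lfloor\tau/2\rfloor)\gtrsim\tau Q(\tau)$, shows that the lower exponent is $1+1/(\nu-1)$. The upper exponent is $2$. Indeed, $S\gtrsim\tau^{-2}$ always. If $p/q>\alpha$ is a convergent and $j>2q$, the left neighbor of $\alpha$ lies strictly between $p/q$ and the preceding convergent. Its denominator exceeds $q$, so $\Delta(j)\lesssim1/(qj)$ and $S(2q)\lesssim q^{-2}$.

The chord lengths lie between $2\sqrt{1-r^2}$ and $2$, so the survival probability in continuous time has the same exponents. For Liouville $\alpha$ the lower exponent is $1$, which is the slow decay conjectured in Ref.~\cite{dettmann}. The arXiv version of that conjecture is written with an upper limit; it is true with the lower limit.

\section{\label{sec.IV} Conclusions}

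We have found the asymptotic RTD for sharp borders to which the recurrence region is quadratically tangent. In the planar mushroom the sum over resonances converges. The exponent is then $\gamma=2$ unless every term vanishes, in which case the decay is fixed by the rational approximations of the border. With three degrees of freedom the sum diverges logarithmically. With four or more, a layer of width $\tau^{-2/(N-1)}$ dominates and $\gamma=(N+1)/(N-1)$.

Additional degrees of freedom thus have two effects. They remove the arithmetic exceptions, since Theorem~\ref{th.1} holds for curved and flat borders, resonant or not. They also make the border stickier: as $N$ grows, $\gamma$ approaches the bound $1$ set by the finiteness of the mean recurrence time.

The proofs require integrable motion outside $H$, and they do not cover degenerate tangencies or hierarchical borders. We have not proved that the chaotic components of the higher-dimensional examples are ergodic. That property is needed only to interpret Eq.~(\ref{eq.Q}) as the statistics of a single trajectory.

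\section*{Appendix}

\subsection*{From survival to recurrence}

By invariance of $\mu$, the points with $s>0$ that avoid $H$ at times $1,\dots,\tau-1$ have measure $S(\tau-1)$. Removing those that start outside $H$ gives
\[
\mu(H)\,Q(\tau)=S(\tau-1)-S(\tau).
\]
Since $Q$ is nonincreasing, for integers $\tau_-<\tau<\tau_+$ we have
\[
\frac{S(\tau)-S(\tau_+)}{\tau_+-\tau}\le\mu(H)\,Q(\tau)\le\frac{S(\tau_-)-S(\tau)}{\tau-\tau_-}.
\]
Insert Eq.~(\ref{eq.S}) with $\tau_\pm\sim(1\pm\epsilon)\tau$, and let $\tau\to\infty$ and then $\epsilon\to0$. The result is $\mu(H)Q(\tau)\sim(2/n)S(\tau)/\tau$, which is Eq.~(\ref{eq.main}).

\subsection*{Tangent resonances: proof of Lemma~\ref{lem.4}}

For large $K$, the condition $|y_k|\le2R$ implies $|k_1|\gtrsim K$. At fixed $t$, each $v$ therefore allows a set of $u$ of length $O(\delta/K)$. This set is empty unless $|z_v^0(t)|\le C'/K$, where $z_v^0(t)=k_1g(t)+k_2t-m$ and $C'=2C$.

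Let $m_K(t)$ count the primitive $v$ in the shell with $|y_k(t)|\le2R$ and $|z_v^0(t)|\le C'/K$. For large $K$, each $k$ allows at most one $m$, so $m_K\lesssim K$. By dominated convergence, it suffices to show that $m_K(t)=o(K)$ for almost every $t$. There are three cases.

{\em (i)} No $v\ne0$ has $z_v^0(t)=0$. The difference of two counted vectors has $|z^0|\le2C'/K$, so the minimal distance between the counted $k$ tends to infinity. They lie in a strip of length $O(K)$ and width $O(R)$. Hence $m_K=o(K)$.

{\em (ii)} Some $v$ has $z_v^0(t)=0$ and $y_k(t)\ne0$. Then $t$ is a simple zero of one of countably many $C^1$ functions. Such $t$ form a countable set.

{\em (iii)} Some $\hat v=(\hat k,\hat m)\ne0$ has $z^0_{\hat v}(t)=y_{\hat k}(t)=0$. Then $\hat k_1\ne0$, and we may assume that $t$ is irrational. For any counted $v$,
\[
\hat k_1z_v^0(t)=jt-i,\qquad j=\hat k_1k_2-k_1\hat k_2=\hat k_1y_k(t),\qquad i=\hat k_1m-k_1\hat m .
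\]
The integer $j$ is bounded and $|jt-i|\lesssim1/K$. For large $K$ this forces $i=j=0$, so $v$ is parallel to $\hat v$. Since $v$ is primitive, $m_K\le2$. \epf

\subsection*{Double resonances: proof of Lemma~\ref{lem.5}}

Consider a layer $\varepsilon/2<u\le\varepsilon$ with $u_0\le\varepsilon\le1$. Active vectors satisfy $|k|\le K\equiv L\sqrt{2/\varepsilon}$ and $|z_v|\le\delta\equiv L/\tau$. The determinant of three of them is an integer of size $O(K^2\delta)=O(\tau^{-\eta})$, so it vanishes for large $\tau$. For $\omega\in\mathcal D$ they therefore span a plane $k\cdot p=mq$, with $(p,q)\in\Z^2\times\Z$ primitive and $q\ge0$.

The cross product of two independent active vectors is a nonzero integer multiple of $(-p,q)$. This gives
\[
q\le K^2,\qquad d\equiv\max_i|q\omega_i-p_i|\le2K\delta<1,
\]
and in particular $q\ne0$. The active $k$ lie in the lattice $\{k:k\cdot p\equiv0\bmod q\}$, of index $q$, and each determines its $m$. They also lie in the symmetric convex set $\{|k|\le K,\ |k\cdot(q\omega-p)|\le q\delta\}$, of area $O(Kq\delta/d)$. Two of them are independent, so Pick's theorem applied to their convex hull gives
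\[
\mathcal N\lesssim K\delta/d\le K\delta\,\|q\omega_1\|^{-1/2}\|q\omega_2\|^{-1/2}.
\]
Integrate over the part of the layer where $\|q\omega_1\|,\|q\omega_2\|\le2K\delta$, first in $u$ and then in $t$. The result is $O(K^2\delta^2(\varepsilon+1/q))$. The sum over $q\le K^2$ is $O(\varepsilon^{-1}\tau^{-2}\ln\tau)$, and the sum over dyadic $\varepsilon\ge u_0$ proves the lemma. \epf

\subsection*{Unbounded frequencies in the billiard}

Let $n\ge2$, and restrict $\omega'$ to a unit cube on which $1+|\omega'|\asymp W$. By Eq.~(\ref{eq.hole}), the hole contains a box $|x_1|<c\sqrt s/W$, $|x'|<c\sqrt s$. Repeat the proof of Lemma~\ref{lem.1}, scaling $x_1$ separately. Survival then requires some $k\ne0$ with
\[
|k_1|\lesssim W/\sqrt s,\qquad|k'|\lesssim1/\sqrt s,\qquad\|k\cdot\omega\|\lesssim1/\tau .
\]
At fixed $\omega_1$, each $k$ with $k'\ne0$ allows a fraction $O(1/\tau)$ of the cube. Together these vectors contribute at most a constant times
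\[
\int\min(1,Ws^{-n/2}/\tau)\,d\omega_1\lesssim W\,\Omega_n(\tau).
\]
For $k'=0$, discard the set $s<1/\tau$, of measure $O(1/\tau)$. The remaining frequencies have measure at most a constant times
\[
\frac1\tau\sum_{1\le k_1\lesssim W\sqrt\tau}\Big[\min\Big(1,\frac{W^2}{k_1^2}\Big)+\frac1{k_1}\Big]\lesssim W\,\Omega_n(\tau).
\]
By Eq.~(\ref{eq.liouville}), $\rho\lesssim W^{-n-2}$ on the cube. Summing over cubes, the region $|\omega'|>W_0$ contributes $O(W_0^{-2}\Omega_n)$ to $S$, uniformly in $\tau$. Apply Eq.~(\ref{eq.S}) with a continuous cutoff at $|\omega'|\approx W_0$ and let $W_0\to\infty$. This proves Eq.~(\ref{eq.S}), and hence Theorem~\ref{th.1}, for the full billiard.

\end{document}
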